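\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gp}{d_{\mathrm{GP}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Aut}{Aut}

\title[Phase transition of homogeneous spaces]{Phase transition property of\\ homogeneous metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

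\begin{document}

\begin{abstract}
Ozawa and Shioya expected that a sequence of highly symmetric metric measure spaces passes from concentration to dissipation at a single scale. We prove this for every sequence of nontrivial compact connected homogeneous spaces, and for every sequence of finite connected vertex-transitive graphs of growing size. No bound on curvature, dimension or degree is needed. We also determine exactly which sequences of homogeneous spaces fail to have such a phase transition. The proof rests on the classification of scale-invariant pyramids by Kazukawa, Nakajima and Shioya. In addition, we address Pestov's problem of obtaining universal minimal flows from concentration to a nontrivial space: for a Polish group, the only flows obtained in this way are compact quotient groups.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in high-dimensional geometry is to find the scale at which a sequence of spaces has a nontrivial limit. By an mm-space we mean a complete separable metric space $X$ with a Borel probability measure $\mu_X$, and we write $tX$ for $X$ with its metric multiplied by $t>0$. Gromov \cite{Gr} embedded the set $\X$ of isomorphism classes of mm-spaces into the compact space $\Pi$ of pyramids (see Section \ref{sec:prelim}). The least pyramid corresponds to the one-point space $*$, and the greatest one is $\X$ itself. A sequence of mm-spaces is a \emph{L\'evy family} if it converges to $*$, and it \emph{infinitely dissipates} if it converges to $\X$.

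Following Ozawa and Shioya \cite{OS}, we say that $\{X_n\}$ has the \emph{phase transition property}, with \emph{critical scale order} $\{c_n\}$, if $\{t_nX_n\}$ is a L\'evy family whenever $t_n/c_n\to0$ and infinitely dissipates whenever $t_n/c_n\to\infty$.

Shioya found this behavior for spheres and complex projective spaces, where $c_n=\sqrt n$ (see \cite{MMG}). Ozawa and Shioya \cite{OS} gave a criterion in terms of observable diameters and verified it for several classical series, including the classical compact groups. For closed manifolds of nonnegative Ricci curvature, dimension-free comparisons between concentration at different levels are due to E.~Milman \cite{Mi} and to Funano and Shioya \cite{FS}. For more recent work on pyramids, see \cite{GSV,Miy,SY}.

Many sequences of manifolds have no phase transition, but Ozawa and Shioya expressed the expectation that spaces with high symmetry do. Curvature methods cannot decide this, since already the left-invariant metrics of diameter one on $SU(2)$ have no common lower Ricci bound. We call an mm-space \emph{homogeneous} if its group $\Aut(X)$ of measure-preserving isometries is transitive, and we take their expectation in the following form.

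\begin{itemize}
\item Does homogeneity force the phase transition property?
\end{itemize}

For connected spaces the answer is affirmative. Let $s(X)$ be the supremum of the distances between two subsets of $X$ of measure at least $1/4$.

\begin{thm}\label{thm:main}
Let $X_n$, $n=1,2,\dots$, be homogeneous mm-spaces with more than one point. Assume one of the following.
\begin{enumerate}
\item Every $X_n$ is connected.
\item Every $X_n$ is a finite connected vertex-transitive graph with the graph metric and the uniform measure, and $\#X_n\to\infty$.
\end{enumerate}
Then $\{X_n\}$ has the phase transition property with critical scale order $\{1/s(X_n)\}$.
\end{thm}

Case (1) includes all compact connected homogeneous Riemannian, Finsler and sub-Riemannian manifolds, and all compact connected groups with a compatible left-invariant metric. Homogeneity cannot be relaxed to cohomogeneity one (Remark \ref{rem:ex}).

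For arbitrary homogeneous spaces there is exactly one obstruction. A \emph{block system} of a homogeneous mm-space $X$ is a partition into finitely many nonempty sets, called blocks, that are permuted by $\Aut(X)$ and lie at positive distance from each other. The least of these distances is its \emph{gap}. The blocks, with the restricted metrics and the normalized measures, are mutually isomorphic mm-spaces.

\begin{thm}\label{thm:block}
A sequence $\{X_n\}$ of homogeneous mm-spaces with more than one point fails to have the phase transition property if and only if the following holds. For some $m\ge2$ and all $n$ in some subsequence, $X_n$ has a block system with $m$ blocks, with gap $\delta_n$ and a block $B_n$, such that $\{\delta_n^{-1}B_n\}$ is a L\'evy family.
\end{thm}

The single number $s(X)$ controls the separation distance (Definition \ref{dfn:sep}) at every level. The next theorem is a counterpart of results in \cite{Mi,FS}, with symmetry in place of curvature.

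\begin{thm}\label{thm:estimate}
\begin{enumerate}
\item Every homogeneous mm-space $X$ satisfies
\[
\Sep(X;\kappa,\kappa)\le 7\,s(X)\log(1/\kappa),\qquad 0<\kappa<1.
\]
\item For any $\kappa_0,\dots,\kappa_N>0$ with $\sum_i\kappa_i<1$, there is $c>0$, depending only on these numbers, such that every connected homogeneous mm-space $X$ satisfies
\[
\Sep(X;\kappa_0,\dots,\kappa_N)\ge c\,s(X).
\]
\end{enumerate}
\end{thm}

The logarithm in (1) is attained by vertex-transitive expanders of bounded degree. The constant in (2) comes from compactness and is not explicit.

We also consider concentration in a topological group $G$. Gromov and Milman \cite{GM} proved that the universal minimal flow $M(G)$ is a point if $G$ contains a chain of compact subgroups which has dense union and is a L\'evy family. Pestov \cite[Section 7.4]{Pe} proposed that concentration to a nontrivial space should account for nontrivial flows $M(G)$ in the same way. He asked for examples, with the infinite symmetric group as a candidate. Schneider established the conjectured mechanism \cite{Sc1} and then showed that it never applies to a group with an open subgroup of infinite index \cite{Sc2}. It does apply to the product of a L\'evy group and a compact metrizable group, where $M(G)$ is the compact factor. To our knowledge it has remained open whether any other kind of flow can occur. We show that none can.

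\begin{thm}\label{thm:group}
Let $G$ be a Polish group with a compatible right-invariant metric $d$, and let $\mu_n$ be compactly supported Borel probability measures on $G$ converging to invariance. Suppose that $(\supp\mu_n,d,\mu_n)$ concentrates to an mm-space $X$, and that either $X$ is compact or every $\mu_n$ is the Haar measure of a compact subgroup. Then $G$ has a closed normal subgroup $H$ such that $G/H$ is compact and $M(G)$ is isomorphic to $G/H$.
\end{thm}

Convergence to invariance is recalled in Section \ref{sec:group}. It holds for the Haar measures of any increasing chain of compact subgroups with dense union.

We now explain how the proofs work. The main idea is taken from Kazukawa, Nakajima and Shioya \cite{KNS}. They regard rescaling as an action of $\R_+$ on the compact space $\Pi$, and they classify its fixed points in order to find a principal bundle structure on the complement. Let $\cA$ be the set of non-increasing sequences $A=\{a_i\}$ of nonnegative numbers with sum at most one. They prove that the fixed points are precisely the pyramids
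\[
\cP_A:=\Big\{X\in\X \Bigm| \sum_i a_i\delta_{x_i}\le\mu_X\text{ for some }x_1,x_2,\ldots\in X\Big\},\qquad A\in\cA.
\]
The cases $a_1=1$ and $a_1=0$ give $*$ and $\X$. We use this classification for a different purpose. The orbits $t\mapsto tX_n$ can spread their passage from $*$ to $\X$ over several scales only by approaching a third fixed point.

\begin{thm}\label{thm:crit}
For mm-spaces $X_n$ with $s(X_n)>0$, the following are equivalent.
\begin{enumerate}
\item $\{X_n\}$ has the phase transition property.
\item $\{X_n\}$ has the phase transition property with critical scale order $\{1/s(X_n)\}$.
\item No subsequence of $\{X_n\}$ can be rescaled so as to converge weakly to a pyramid $\cP_A$ with $0<a_1<1$.
\end{enumerate}
\end{thm}

The problem is thereby reduced to finding which fixed points homogeneous spaces can approach.

\begin{thm}\label{thm:limit}
Suppose that homogeneous mm-spaces $X_n$ converge weakly to $\cP_A$, where $0<a_1<1$. Then $A=(1/m,\dots,1/m,0,0,\dots)$ for an integer $m\ge2$. For all large $n$, the space $X_n$ has a block system with $m$ blocks and gap at least $1/2$, and these blocks form a L\'evy family.
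\end{thm}

To prove Theorem \ref{thm:limit}, we observe $X_n$ through an almost optimal $1$-Lipschitz map and, at the same time, through a translate of that map. The joint observation cannot split the largest atoms of $\cP_A$, so every isometry nearly permutes them. Averaging over the group turns this approximate symmetry into an exact block system. The same argument shows that a concentration limit of homogeneous spaces is compact, which we need for Theorem \ref{thm:group}. The remaining ingredient of that theorem is that concentration forces invariant measures on flows to have discrete spectrum.

Section \ref{sec:prelim} collects definitions and known results. In Section \ref{sec:scale} we prove Theorem \ref{thm:crit} and deduce Theorems \ref{thm:main}--\ref{thm:estimate}, taking Theorem \ref{thm:limit} for granted. That theorem is proved in Section \ref{sec:limit}. Section \ref{sec:group} contains the proof of Theorem \ref{thm:group}, and Section \ref{sec:q} lists some questions.

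\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{MMG} and \cite[Chapter $3\frac12$]{Gr}.

\subsection{Metric measure spaces}
Two mm-spaces are isomorphic if there is a measure-preserving isometry between their supports. We always replace an mm-space by its support. We write $Y\prec X$ if there is a measure-preserving $1$-Lipschitz map from $X$ to $Y$. The open $r$-neighborhood of a set $S$ is denoted by $U_r(S)$.

The \emph{Gromov--Prokhorov distance} $\gp(X,Y)$ is the infimum of the Prokhorov distance between $\mu_X$ and $\mu_Y$ over all isometric embeddings of $X$ and $Y$ into a common metric space. It is bi-Lipschitz equivalent to Gromov's box distance \cite{Lo}, and we use it in place of the latter.

A \emph{parameter} of $X$ is a Borel map $\varphi\colon[0,1)\to X$ that sends the Lebesgue measure to $\mu_X$. We say that $X_n$ \emph{concentrates} to $X$ if there are parameters $\varphi_n$ of $X_n$ and $\psi_n$ of $X$ such that the Hausdorff distance between
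\[
\{f\circ\varphi_n\mid f\colon X_n\to\R\text{ is $1$-Lipschitz}\}
\quad\text{and}\quad
\{f\circ\psi_n\mid f\colon X\to\R\text{ is $1$-Lipschitz}\}
\]
tends to zero. Here functions are compared in the Ky Fan metric of convergence in measure.

\subsection{Pyramids}

\begin{dfn}\label{dfn:pyr}
A \emph{pyramid} is a nonempty $\gp$-closed subset of $\X$ that is downward closed and upward directed for $\prec$. Pyramids $\cP_n$ \emph{converge weakly} to $\cP$ if
\[
\lim_n\gp(Y,\cP_n)=0\ \text{ for }Y\in\cP,\qquad \liminf_n\gp(Y,\cP_n)>0\ \text{ for }Y\notin\cP.
\]
We identify an mm-space $X$ with the pyramid $\cP_X:=\{Y\mid Y\prec X\}$.
\end{dfn}

\begin{thm}[{\cite[Chapter 6]{MMG}}]
Weak convergence makes the set $\Pi$ of pyramids a compact metrizable space. A sequence $X_n$ concentrates to $X$ if and only if it converges weakly to $\cP_X$.
\end{thm}

Inclusions of pyramids are preserved under weak limits. For fixed $t>0$, the map $X\mapsto tX$ is a bi-Lipschitz bijection of $(\X,\gp)$. Hence $\cP\mapsto t\cP:=\{tX\mid X\in\cP\}$ is a homeomorphism of $\Pi$.

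\begin{thm}[Kazukawa--Nakajima--Shioya \cite{KNS}]\label{thm:KNS}
A pyramid $\cP$ satisfies $t\cP=\cP$ for all $t>0$ if and only if $\cP=\cP_A$ for some $A\in\cA$.
\end{thm}

\subsection{Separation distance}

\begin{dfn}\label{dfn:sep}
For a tuple $\kappa=(\kappa_0,\dots,\kappa_N)$ of positive numbers with $N\ge1$, the \emph{separation distance} $\Sep(X;\kappa)$ is the supremum of $\min_{i\ne j}d_X(S_i,S_j)$ over Borel sets $S_i\subset X$ with $\mu_X(S_i)\ge\kappa_i$. For a pyramid $\cP$ we put
\[
\Sep(\cP;\kappa):=\lim_{\delta\to0+}\sup_{X\in\cP}\Sep(X;\kappa_0-\delta,\dots,\kappa_N-\delta).
\]
\end{dfn}

Thus $s(X)=\Sep(X;1/4,1/4)$, which is finite for every mm-space. The limit formula \cite[Theorem 1.1]{OS} shows that, if $X_n$ converges weakly to $\cP$ and $0<\kappa_i'<\kappa_i$ for all $i$, then
\begin{equation}\label{eq:lim}
\limsup_n\Sep(X_n;\kappa)\le\Sep(\cP;\kappa)\le\liminf_n\Sep(X_n;\kappa').
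\end{equation}

\begin{prop}[{\cite[Chapters 2, 5 and 8]{MMG}}]\label{prop:sep}
A sequence $\{X_n\}$ is a L\'evy family if and only if $\Sep(X_n;\kappa,\kappa)\to0$ for every $\kappa>0$. It infinitely dissipates if and only if $\Sep(X_n;\kappa_0,\dots,\kappa_N)\to\infty$ whenever $\sum_i\kappa_i<1$.
\end{prop}

\subsection{Homogeneous spaces}
Let $X$ be homogeneous. All balls of a given radius have the same positive measure, so $X$ is totally bounded and hence compact. Therefore $\Aut(X)$ is a compact group, and we denote its Haar probability measure by $dg$. For a continuous function $f$, the integral $\int f(gx)\,dg$ does not depend on $x$, so it equals $\int f\,d\mu_X$. In other words, $gx$ has law $\mu_X$ for every $x$. By Fubini's theorem,
\begin{equation}\label{eq:avg}
\int\mu_X(S\cap g^{-1}T)\,dg=\mu_X(S)\mu_X(T)
\end{equation}
for Borel sets $S,T\subset X$.

If $X$ has more than one point, then $s(X)>0$. Indeed, either $X$ is finite with the uniform measure or $\mu_X$ has no atoms. In both cases $X$ splits into two Borel sets of measure at least $1/3$, and these contain compact sets of measure at least $1/4$.

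\section{Scale-change and phase transition}\label{sec:scale}

This section proves Theorem \ref{thm:crit} and, with the help of Theorem \ref{thm:limit}, Theorems \ref{thm:main}--\ref{thm:estimate}. We first note that both ends of every orbit in $\Pi$ are fixed points.

\begin{lem}\label{lem:ends}
For a pyramid $\cQ$, the sets
\[
\cQ_0:=\bigcap_{t>0}t\cQ,\qquad \cQ_\infty:=\overline{\bigcup_{t>0}t\cQ}
\]
are scale-invariant pyramids. They are the weak limits of $j^{-1}\cQ$ and of $j\cQ$, respectively, as $j\to\infty$.
\end{lem}

\begin{proof}
Since $tY\prec t'Y$ for $t\le t'$, the family $t\cQ$ increases with $t$. The two conditions of Definition \ref{dfn:pyr} hold for a decreasing sequence of closed sets and its intersection. They also hold for an increasing sequence and the closure of its union. These conditions determine the limit set, and $\Pi$ is compact, so $\cQ_0$ and $\cQ_\infty$ are pyramids. Their invariance is clear from the definition.
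\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The implication (2)$\Rightarrow$(1) is trivial.

We prove (1)$\Rightarrow$(3). Let $\{c_n\}$ be a critical scale order. The phase transition property passes to subsequences, so suppose that $t_nX_n\to\cP_A$. For each fixed $\lambda>0$ we have $\lambda t_nX_n\to\cP_A$. A diagonal argument gives $\lambda_n\to\infty$ such that both $\lambda_nt_nX_n$ and $\lambda_n^{-1}t_nX_n$ converge to $\cP_A$. If $t_n\ge c_n$ for infinitely many $n$, the first of these sequences shows that $\cP_A=\X$. Otherwise the second shows that $\cP_A=*$. On the other hand, if $0<a_1<1$, then $\cP_A$ contains a two-point space and contains no space without atoms. Thus (3) holds.

We prove (3)$\Rightarrow$(2). Let $\Lambda\subset\Pi$ be the set of weak limits of rescaled subsequences of $\{X_n\}$. This set is closed and invariant under rescaling. By (3) and Theorem \ref{thm:KNS}, its only possible fixed points are $*$ and $\X$.

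Put $c_n:=1/s(X_n)$, and let $\cQ$ be the limit of a subsequence of $\{c_nX_n\}$. By \eqref{eq:lim},
\[
\Sep(\cQ;1/4,1/4)\ge1,\qquad\Sep(\cQ;1/3,1/3)\le1,
\]
so $\cQ$ is neither $*$ nor $\X$. By Lemma \ref{lem:ends}, $\cQ_0$ and $\cQ_\infty$ are fixed points in $\Lambda$. Since $\cQ_0\subset\cQ\subset\cQ_\infty$, we conclude that
\begin{equation}\label{eq:ends}
\cQ_0=*,\qquad\cQ_\infty=\X.
\end{equation}

Now let $\cR$ be the limit of a subsequence of $\{t_nX_n\}$. After a further extraction, $c_nX_n$ converges to some $\cQ$, which satisfies \eqref{eq:ends}. If $t_n/c_n\to0$, then for each $t>0$ we have $t_nX_n\prec tc_nX_n$ for large $n$. Hence $\cR\subset t\cQ$ for all $t$, and so $\cR=*$. If $t_n/c_n\to\infty$, then in the same way $\cR\supset t\cQ$ for all $t$, and so $\cR=\X$. Since $\Pi$ is compact, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}, assuming Theorem \ref{thm:limit}]
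Suppose that the phase transition property fails. By Theorem \ref{thm:crit}, along a subsequence we have $t_nX_n\to\cP_A$ with $0<a_1<1$. Theorem \ref{thm:limit} gives block systems of $X_n$ with $m\ge2$ blocks such that $t_n\delta_n\ge1/2$ and $\{t_nB_n\}$ is a L\'evy family. As $\delta_n^{-1}\le2t_n$, the sequence $\{\delta_n^{-1}B_n\}$ is a L\'evy family by Proposition \ref{prop:sep}.

Conversely, suppose that such block systems exist, and pass to the corresponding subsequence. The union of $\lfloor m/2\rfloor$ blocks and its complement both have measure at least $1/3$, so $s(X_n)\ge\delta_n$. Choose $\lambda_n\to\infty$ so slowly that, with $t_n:=\lambda_n/\delta_n$, the sequence $\{t_nB_n\}$ is still a L\'evy family. Then $t_ns(X_n)\to\infty$.

Put $\kappa:=1/(m+2)$. A set of measure at least $\kappa$ occupies a proportion at least $\kappa$ of some block. Among $m+1$ such sets, two do so in the same block. Therefore
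\[
\Sep(t_nX_n;\underbrace{\kappa,\dots,\kappa}_{m+1})\le\Sep(t_nB_n;\kappa,\kappa)\longrightarrow0,
\]
and $\{t_nX_n\}$ does not infinitely dissipate. Thus condition (2) of Theorem \ref{thm:crit} fails, and so does condition (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A connected space has no block system with two or more blocks. In case (2), consider block systems with a fixed number $m\ge2$ of blocks. Some edge joins two different blocks, so $\delta_n=1$. For large $n$, the block $B_n$ has at least two points, and its nonzero distances are at least one. Hence $s(B_n)\ge1$, and $\{\delta_n^{-1}B_n\}$ is not a L\'evy family. In both cases Theorem \ref{thm:block} gives the phase transition property, and Theorem \ref{thm:crit} identifies the critical scale order.
\end{proof}

\begin{rem}\label{rem:ex}
The homogeneous spaces $\{0,1\}\times n^{-1}S^1$, with the sum metric, have no phase transition by Theorem \ref{thm:block}. Next, join two round $2$-spheres of radius $1/n$ by a tube of length one and radius $1/n^3$, keeping the rotational symmetry. With normalized area, these connected surfaces of cohomogeneity one converge to a two-point space with equal masses. The set $\Lambda$ above then contains $\cP_{(1/2,1/2,0,\dots)}$ by Lemma \ref{lem:ends}. So this sequence has no phase transition either.
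\end{rem}

For the upper bound in Theorem \ref{thm:estimate} we use the classical method of covering by random translates. A related self-improvement for $l^\infty$-products is due to Bobkov and Houdr\'e \cite{BH}.

\begin{lem}\label{lem:expand}
Let $X$ be homogeneous and let $r>s(X)$. Every Borel set $S$ with $0<\mu_X(S)\le1/4$ satisfies $\mu_X(U_r(S))>\frac43\mu_X(S)$.
\end{lem}

\begin{proof}
Put $a:=\mu_X(S)$ and $k:=\lceil3/(10a)\rceil$, so that $3/10\le ka\le11/20$. For independent Haar-distributed $g_1,\dots,g_k$, the expected measure of $V:=\bigcup_ig_iS$ is
\[
1-(1-a)^k\ge1-e^{-3/10}>1/4.
\]
Fix a choice with $\mu_X(V)\ge1/4$. If the assertion fails, then
\[
\mu_X(U_r(V))\le k\mu_X(U_r(S))\le11/15<3/4.
\]
The sets $V$ and $X\setminus U_r(V)$ then show that $s(X)\ge r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
(1) The left-hand side is zero for $\kappa>1/2$, and it is at most $s(X)$ for $1/4\le\kappa\le1/2$. So let $\kappa<1/4$ and $r>s(X)$, and put
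\[
j:=\left\lceil\frac{\log(1/(4\kappa))}{\log(4/3)}\right\rceil.
\]
If $S$ and $T$ have measure at least $\kappa$, then $U_{jr}(S)$ and $U_{jr}(T)$ have measure at least $1/4$, by repeated use of Lemma \ref{lem:expand}. Hence $d_X(S,T)\le2jr+s(X)$. Let $r\to s(X)$ and note that
\[
2j+1\le7\log(1/(4\kappa))+3\le7\log(1/\kappa).
\]

(2) If there is no such $c$, we find connected homogeneous spaces $X_n$ with $s(X_n)>0$ and $\Sep(X_n;\kappa)/s(X_n)\to0$. Choose $t_n$ with $t_ns(X_n)\to\infty$ and $t_n\Sep(X_n;\kappa)\to0$. By Theorem \ref{thm:main}, $\{t_nX_n\}$ infinitely dissipates. This contradicts Proposition \ref{prop:sep}.
\end{proof}

\section{Limits of homogeneous spaces}\label{sec:limit}

The aim of this section is Theorem \ref{thm:limit}. We describe limits of isometries by couplings, a device used by Nakajima and Shioya \cite{NS} for convergence of group actions.

\subsection{Self-couplings}
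Let homogeneous mm-spaces $X_n$ converge weakly to a pyramid $\cP$, and let $Y\in\cP$. There are $Y_n\prec X_n$ with $\gp(Y_n,Y)\to0$. Embed each pair $Y_n,Y$ almost optimally into a metric space, glue the spaces $Y_n\cup Y$ along $Y$, and take the completion. This gives a complete separable metric space $Z\supset Y$ and $1$-Lipschitz maps
\[
p_n\colon X_n\to Z\quad\text{such that}\quad(p_n)_*\mu_{X_n}\to\mu_Y\ \text{ weakly}.
\]
We fix these maps and equip $Z\times Z$ with the maximum metric. For $g_n\in\Aut(X_n)$, consider the measures
\[
\pi_n:=(p_n,p_n\circ g_n)_*\mu_{X_n}.
\]
Both marginals of $\pi_n$ converge to $\mu_Y$, so $\{\pi_n\}$ is tight. We call a weak limit of a subsequence of such measures a \emph{limit coupling}. It is a measure on $Y\times Y$ with both marginals equal to $\mu_Y$.

\begin{lem}\label{lem:coupling}
\begin{enumerate}
\item Every limit coupling $\pi$ satisfies $(Y\times Y,\pi)\in\cP$.
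\item For any $y,y'\in Y$ and $\ep>0$, some limit coupling gives positive measure to the product of the closed $\ep$-balls about $y$ and $y'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $(p_n,p_n\circ g_n)$ is $1$-Lipschitz, so $(Z\times Z,\pi_n)\prec X_n$. Along the subsequence, these spaces converge to $(Y\times Y,\pi)$ with respect to $\gp$. The claim follows from the second condition in Definition \ref{dfn:pyr}.

(2) Let $U$ and $U'$ be the open $\ep$-balls in $Z$ about $y$ and $y'$. By \eqref{eq:avg}, we can choose $g_n$ with
\[
\pi_n(U\times U')\ge\mu_{X_n}(p_n^{-1}U)\,\mu_{X_n}(p_n^{-1}U').
\]
By the portmanteau theorem, any resulting limit coupling satisfies $\pi(\overline U\times\overline{U'})\ge\mu_Y(U)\mu_Y(U')>0$.
\end{proof}

\subsection{Scale-invariant limits}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $m$ be the number of indices $i$ with $a_i=a_1$. Let $Y$ be a finite or countable space in which distinct points are at distance one. Its point masses are the positive terms of $A$, together with finitely many masses smaller than $a_1$ whose sum is $1-\sum_ia_i$. Then $Y\in\cP_A$. Let $y_1,\dots,y_m$ be the points of mass $a_1$; every other point has smaller mass. Take $Z$ and $p_n$ as above.

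\begin{clm}\label{clm:perm}
We have $Y=\{y_1,\dots,y_m\}$, and every limit coupling has the form $\frac1m\sum_i\delta_{(y_i,y_{\tau(i)})}$ for a permutation $\tau$.
\end{clm}

\begin{proof}
Let $\pi$ be a limit coupling. By Lemma \ref{lem:coupling}(1), there are $z_1,\dots,z_m\in Y\times Y$ with $a_1\sum_{i=1}^m\delta_{z_i}\le\pi$. Both marginals of $\pi$ equal $\mu_Y$. Hence the first coordinates of the $z_i$ enumerate $y_1,\dots,y_m$, and so do the second coordinates. Thus
\[
\pi\ge a_1\sum_{i=1}^m\delta_{(y_i,y_{\tau(i)})}
\]
for a permutation $\tau$. This accounts for the whole mass of each set $\{y_i\}\times Y$. In particular, no limit coupling charges a point $(y_1,y')$ with $y'\notin\{y_1,\dots,y_m\}$. By Lemma \ref{lem:coupling}(2) with $\ep=1/4$, there is no such point $y'$.
\end{proof}

It follows that $A=(1/m,\dots,1/m,0,\dots)$, and $m\ge2$ because $a_1<1$.

Put $S_{n,i}:=p_n^{-1}(U_{1/4}(y_i))$. These $m$ sets are at distance at least $1/2$ from each other, and their measures tend to $1/m$. If $\pi_n$ converges along a subsequence to the coupling given by $\tau$, then $\mu_{X_n}(S_{n,i}\cap g_n^{-1}S_{n,\tau(i)})\to1/m$ along it. The sequence $\{g_n\}$ is arbitrary, so Claim \ref{clm:perm} implies
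\[
\ep_n:=\sup_{g\in\Aut(X_n)}\ \min_\tau\ \max_i\ \mu_{X_n}\big(gS_{n,i}\mathbin{\triangle}S_{n,\tau(i)}\big)\longrightarrow0.
\]

\begin{clm}\label{clm:block}
If $\ep_n<1/(10m)$ and $\mu_{X_n}(S_{n,i})>1/(2m)$ for all $i$, then $X_n$ has a block system with $m$ blocks and gap at least $1/2$.
\end{clm}

\begin{proof}
We write $\mu:=\mu_{X_n}$ and $S_i:=S_{n,i}$. For $i\ne j$ we have $\mu(S_i\mathbin{\triangle}S_j)>1/m>3\ep_n$. Hence each $g$ determines a unique permutation $\tau_g$ with
\[
\mu(gS_i\mathbin{\triangle}S_{\tau_g(i)})\le\ep_n\quad\text{for all }i.
\]
The map $g\mapsto\tau_g$ is Borel. The set $ghS_i$ is within $\ep_n$ of $S_{\tau_{gh}(i)}$ and within $2\ep_n$ of $S_{\tau_g\tau_h(i)}$. Therefore $\tau_{gh}=\tau_g\tau_h$.

For $x\in X_n$, let $u_i(x)$ be the Haar measure of
\[
E_i(x):=\{g\in\Aut(X_n)\mid gx\in S_{\tau_g(i)}\}.
\]
The sets $E_1(x),\dots,E_m(x)$ are disjoint, so $\sum_iu_i(x)\le1$. Also $E_{\tau_h(i)}(hx)=E_i(x)h^{-1}$, whence
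\begin{equation}\label{eq:equiv}
u_{\tau_h(i)}(hx)=u_i(x).
\end{equation}
By Fubini's theorem,
\[
\int_{S_i}u_i\,d\mu=\int\mu\big(S_i\cap g^{-1}S_{\tau_g(i)}\big)\,dg\ge\mu(S_i)-\ep_n>\tfrac12\mu(S_i).
\]
So each set $B^i:=\{u_i>1/2\}$ is nonempty. These sets are disjoint, and $hB^i=B^{\tau_h(i)}$ by \eqref{eq:equiv}. By transitivity they cover $X_n$.

Let $x\in B^i$ and $x'\in B^j$ with $i\ne j$. Both $E_i(x)$ and $E_j(x')$ have measure greater than $1/2$, so they contain a common element $g$. Then
\[
d_{X_n}(x,x')=d_{X_n}(gx,gx')\ge d_{X_n}(S_{\tau_g(i)},S_{\tau_g(j)})\ge1/2.\qedhere
\]
\end{proof}

It remains to show that the blocks $B_n$ obtained in this way form a L\'evy family. If they do not, then there are $\kappa,\delta\in(0,1/2)$ such that $\Sep(B_n;\kappa,\kappa)>\delta$ along a subsequence. Take two sets in $B_n$ that witness this, and add the other $m-1$ blocks. We obtain $m+1$ subsets of $X_n$, each of measure at least $\kappa/m$, with mutual distances at least $\delta$. By \eqref{eq:lim},
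\[
\Sep(\cP_A;\underbrace{\kappa/m,\dots,\kappa/m}_{m+1})\ge\delta.
\]
But every member of $\cP_A$ has at most $m$ points, so the left-hand side is zero. This contradiction proves the theorem.
\end{proof}

\subsection{Concentration limits}
The following statement is close to the results of \cite{NS}. We include the short proof that Lemma \ref{lem:coupling} provides.

\begin{prop}\label{prop:conc}
If homogeneous mm-spaces $X_n$ concentrate to an mm-space $Y$, then $Y$ is homogeneous, and in particular compact.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:coupling} with $\cP=\cP_Y$. Let $\pi$ be a limit coupling and put $W:=(\supp\pi,\pi)$, so that $W\prec Y$. Put $\theta(t):=t/(1+t)$. For either projection $q\colon W\to Y$, we have
\[
\iint\theta(d_Y)\,d\mu_Y\,d\mu_Y\ge\iint\theta(d_W)\,d\pi\,d\pi\ge\iint\theta\big(d_Y(qw,qw')\big)\,d\pi(w)\,d\pi(w').
\]
The first and last integrals are equal. By continuity, $q$ preserves all distances. Its image is complete and dense, so $q$ is onto. Hence $W$ is the graph of an element of $\Aut(Y)$.

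Lemma \ref{lem:coupling}(2) now shows that every orbit of $\Aut(Y)$ is dense. Therefore $\mu_Y(U_r(y'))\ge\mu_Y(U_{r/2}(y))>0$ for all $y,y'\in Y$ and $r>0$, and so $Y$ is compact. Then $\Aut(Y)$ is compact and its orbits are closed. Thus $\Aut(Y)$ is transitive.
\end{proof}

\section{Concentration of topological groups}\label{sec:group}

Here we prove Theorem \ref{thm:group}. A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous action of $G$. The \emph{universal minimal flow} $M(G)$ is the minimal flow that maps equivariantly onto every minimal flow. It is isomorphic to each minimal subflow of the Samuel compactification of $G$. The measures $\mu_n$ \emph{converge to invariance} if, for every $g\in G$,
\[
\sup_f\Big|\int\big(f(gx)-f(x)\big)\,d\mu_n(x)\Big|\longrightarrow0,
\]
where $f$ runs over the $1$-Lipschitz functions from $(G,d)$ to $[-1,1]$. We use two known results.

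\begin{thm}[Schneider \cite{Sc1}]\label{thm:Sc}
Let $G$ be a second countable group with a compatible right-invariant metric $d$. Suppose that compactly supported Borel probability measures $\mu_n$ converge to invariance, and that $(\supp\mu_n,d,\mu_n)$ concentrates to a compact mm-space $X$. Then $X$ is homeomorphic to a $G$-invariant subspace of the Samuel compactification of $G$.
\end{thm}

\begin{thm}[Ben Yaacov--Melleray--Tsankov \cite{BMT}]\label{thm:BMT}
If $G$ is Polish and $M(G)$ is metrizable, then $M(G)$ has a comeager orbit.
\end{thm}

For the rest of the section we assume the hypotheses of Theorem \ref{thm:group}. A compact subgroup with its Haar measure is a homogeneous mm-space, because right translations are isometries. So $X$ is compact in both cases, by Proposition \ref{prop:conc}.

\begin{lem}\label{lem:equi}
Let $\cF$ be a uniformly equicontinuous family of functions from $(G,d)$ to $[-1,1]$.
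\begin{enumerate}
\item For each $g\in G$, we have $\int(f(gx)-f(x))\,d\mu_n(x)\to0$ uniformly in $f\in\cF$.
\item For each $\ep>0$, there is $N$ such that, for all large $n$, the family $\cF$ is covered by $N$ sets of diameter at most $\ep$ in $L^2(\mu_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $x\mapsto\inf_{x'}(f(x')+L\,d(x,x'))$ take values in $[-1,1]$ and are $L$-Lipschitz. As $L\to\infty$, they converge to $f$ uniformly in $x$ and in $f\in\cF$. So we may assume that all members of $\cF$ are $L$-Lipschitz for one $L\ge1$. Then (1) is immediate.

For (2), take the parameters $\varphi_n$ and $\psi_n$ from the definition of concentration. Apply that definition to $f/L$, multiply by $L$, and truncate. We find that $f\circ\varphi_n$ is within $o(1)$ in $L^2$ of $h\circ\psi_n$ for some $L$-Lipschitz function $h\colon X\to[-1,1]$, with an error uniform in $f$. Since $X$ is compact, these functions $h$ form a totally bounded set in the uniform norm.
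\end{proof}

Let $Y$ be a $G$-flow and let $\Phi\colon Y\to[-1,1]$ be continuous. Put $\Phi_x(y):=\Phi(xy)$ for $x\in G$. We have $\|\Phi_x-\Phi_{x'}\|_\infty=\|\Phi_{xx'^{-1}}-\Phi\|_\infty$ and $d(x,x')=d(xx'^{-1},e)$. Hence
\begin{equation}\label{eq:uc}
x\longmapsto\Phi_x\quad\text{is uniformly continuous from $(G,d)$ to $C(Y)$.}
\end{equation}

The next lemma is an analogue of the theorem that bounded complexity implies discrete spectrum \cite{Fe,VZP}.

\begin{lem}\label{lem:disc}
Let $Y$ be a metrizable $G$-flow with an invariant probability measure $\nu$. For every continuous $\Phi\colon Y\to[-1,1]$, the set $\{\Phi_g\mid g\in G\}$ is totally bounded in $L^2(\nu)$.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and fix $\ep>0$. By \eqref{eq:uc}, Lemma \ref{lem:equi}(2) applies to the functions $x\mapsto\Phi(xy)$, $y\in Y$. So there is $N$ with the following property. For every large $n$, there are points $y_1,\dots,y_N\in Y$ and a Borel partition $Y=Y_1\sqcup\dots\sqcup Y_N$ such that
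\[
\int|\Phi(xy)-\Phi(xy_j)|^2\,d\mu_n(x)\le\ep^2\quad\text{for }y\in Y_j.
\]
Put $\Psi_x:=\sum_j\Phi(xy_j)1_{Y_j}$. Integrating over $y$ gives $\int\|\Phi_x-\Psi_x\|^2\,d\mu_n(x)\le\ep^2$. Therefore $\|\Phi_x-\Psi_x\|\le2\ep$ on a set of $\mu_n$-measure at least $3/4$.

The step functions $\Psi_x$ are covered by $M:=\lceil1/\ep\rceil^N$ balls of radius $\ep$ in the uniform norm. Hence one of the centers, say $\xi_n$, satisfies
\[
\mu_n\big(\{x\mid\|\Phi_x-\xi_n\|\le3\ep\}\big)\ge\frac3{4M}.
\]
Define
\[
v_n(x):=\min\big\{1,\max\{0,\,4-\|\Phi_x-\xi_n\|/\ep\}\big\}.
\]
Then $\int v_n\,d\mu_n\ge3/(4M)$, and the family $\{v_n\}$ is uniformly equicontinuous by \eqref{eq:uc}.

Let $g_1,\dots,g_k\in G$ satisfy $\|\Phi_{g_i}-\Phi_{g_j}\|\ge8\ep$ for $i\ne j$. Since $\nu$ is invariant, we also have $\|\Phi_{g_ix}-\Phi_{g_jx}\|\ge8\ep$ for every $x\in G$. So at most one of the numbers $v_n(g_ix)$ is positive. By Lemma \ref{lem:equi}(1),
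\[
1\ge\sum_{i=1}^k\int v_n(g_ix)\,d\mu_n(x)\ge\frac{3k}{4M}-o(1)\qquad(n\to\infty).
\]
Thus $k\le4M/3$, which proves total boundedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Theorem \ref{thm:Sc}, the Samuel compactification has a metrizable subflow, so $Y:=M(G)$ is metrizable. Fix $y_0\in Y$, and let $\nu$ be a weak limit point of the images of $\mu_n$ under $x\mapsto xy_0$. This measure is invariant by Lemma \ref{lem:equi}(1) and \eqref{eq:uc}. It has full support because $Y$ is minimal.

Let $\rho$ be the strongly continuous unitary representation of $G$ on the separable space $L^2(\nu)$. By Lemma \ref{lem:disc} and the density of $C(Y)$, every orbit of $\rho$ is relatively compact. Hence the closure $K$ of $\rho(G)$ in the strong topology is a compact metrizable group. It is a minimal $G$-flow, so there is an equivariant continuous surjection $q\colon Y\to K$.

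We claim that $\rho(G)=K$; the category argument is standard (compare \cite{AKL}). If a closed set $V\subset Y$ has nonempty interior, then finitely many translates of $V$ cover $Y$, so $q(V)$ has nonempty interior. Consequently, preimages under $q$ of meager sets are meager. The comeager orbit given by Theorem \ref{thm:BMT} is mapped onto a coset of $\rho(G)$, so $\rho(G)$ is not meager in $K$. This subgroup is analytic and hence has the Baire property. By Pettis' theorem \cite[Section 9]{Ke} it is open. Being dense, it equals $K$.

Put $H:=\ker\rho$. By the open mapping theorem for Polish groups, $G/H$ is isomorphic to $K$. An element of $H$ fixes every continuous function on $Y$ almost everywhere, and hence everywhere. So $H$ acts trivially on $Y$. Thus $Y$ is a minimal flow of the compact group $K$, and $K$ acts transitively on it. The map $q$ is $K$-equivariant and $K$ acts freely on itself, so $q$ is injective. Therefore $M(G)$ is isomorphic to $K=G/H$.
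\end{proof}

\section{Further questions}\label{sec:q}

An effective form of Theorem \ref{thm:estimate}(2) would follow from a positive answer to the next question.

\begin{qst}
Is there an absolute constant $c>0$ such that every connected homogeneous mm-space $X$ with more than one point satisfies $[0,c\,s(X)]\prec X$, where the interval carries the uniform measure?
\end{qst}

Let $\lambda_1(X)$ be the first positive Laplace eigenvalue of a closed connected Riemannian manifold $X$. The product $\lambda_1(X)s(X)^2$ is bounded above by an absolute constant \cite{GM}. Under nonnegative Ricci curvature it is also bounded below by a positive absolute constant \cite{Mi}.

\begin{qst}
For which sequences of compact homogeneous Riemannian manifolds is $\{\sqrt{\lambda_1(X_n)}\}$ a critical scale order?
\end{qst}

Our proof of Theorem \ref{thm:group} uses the compactness of the limit, which we have established only for Haar measures of subgroups.

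\begin{qst}
Does the conclusion of Theorem \ref{thm:group} hold for arbitrary measures converging to invariance when $X$ is not compact?
\end{qst}

\end{document}
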